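\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{Main}{Theorem \ref{main}}
\newtheorem*{Hyp}{Corollary \ref{hyp}}
\newtheorem*{Leh}{Lehner's Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{End cuts and spanning trees of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nash-Williams and Tutte proved that a finite $2k$-edge-connected graph has
$k$ edge-disjoint spanning trees. We show that no form of this theorem holds
for Cayley graphs. The free group of rank $3$ has Cayley graphs of arbitrarily
large connectivity in which every cycle contains a minimal end cut and any two
spanning trees share an edge. For torsion-free hyperbolic groups other than
$F_2$, large connectivity forces many edge-disjoint spanning trees if and only
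if the group has at most two ends.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Stallings \cite{St} showed that a finitely generated group splits over a
finite subgroup as soon as some finite set of edges separates two ends of its
Cayley graph. Evangelidou and Papasoglu \cite{EP} showed that the smallest such
sets can be encoded by a cactus. These results describe how end cuts lie with
respect to each other. We study here how they can lie with respect to the
cycles of the graph.

This matters when one tries to extend theorems about finite graphs to Cayley
graphs. By Nash-Williams \cite{NW} and Tutte \cite{Tu}, a finite
$2k$-edge-connected graph has $k$ edge-disjoint spanning trees. By Thomassen
\cite{Th}, a finite $(k+3)$-connected graph has a cycle whose deletion leaves a
$k$-connected graph. The first theorem holds for locally finite graphs if trees
are allowed to pass through ends (see \cite{Di}). For ordinary trees and
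cycles, Aharoni and Thomassen \cite{AT} showed that both theorems fail, however
large the connectivity. Their graphs are grown in layers from a finite graph
and are not vertex-transitive. In the positive direction there is the following
result \cite{Le}.

\begin{Leh}
A locally finite $(2k+2)$-edge-connected graph with at most countably many ends
has $k$ edge-disjoint spanning trees.
\end{Leh}

This applies to all Cayley graphs of groups with one or two ends. In this paper
we treat groups with infinitely many ends.

If $S$ is a finite generating set of a group $G$, the \emph{Cayley graph}
$\Gamma(G,S)$ has vertex set $G$ and an edge labelled $s$ from $g$ to $gs$ for
all $g\in G$, $s\in S$. Paths and cycles are finite. A graph is
\emph{$k$-connected} (\emph{$k$-edge-connected}) if it stays connected after
deleting fewer than $k$ vertices (edges). As in \cite{EP}, an \emph{end cut} is
a finite set of edges whose deletion leaves at least two infinite components,
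and a \emph{minimal cut} is an end cut of least cardinality. We write
$\tau(\Gamma)$ for the largest number of pairwise edge-disjoint spanning trees
of $\Gamma$.

A group is \emph{acylindrically hyperbolic} if it has a non-elementary
acylindrical action on a hyperbolic space \cite{Os}. Non-elementary hyperbolic
groups and free products of two infinite groups are examples. Our main result
is:

\begin{Main}
Let $H$ be a finitely generated acylindrically hyperbolic group and let
$m\ge 4$ be even. Then $H*\mathbb Z$ has an $m$-edge-connected and
$m/2$-connected Cayley graph $\Gamma$ such that every cycle of $\Gamma$
contains a minimal cut, and $\tau(\Gamma)=1$.
\end{Main}

In particular this holds for all free groups of finite rank at least $3$.
Deleting the edges or the vertices of any cycle disconnects $\Gamma$, so both
finite theorems above fail for Cayley graphs. As far as we know, no
vertex-transitive example was known before.

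In section \ref{gen} we pass to other free products and obtain:

\begin{Hyp}
Let $G$ be a non-trivial torsion-free hyperbolic group which is not free of
rank $2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ has at most two ends;
\item[(b)] for all $k$, every $(2k+2)$-edge-connected Cayley graph of $G$ has
$k$ edge-disjoint spanning trees;
\item[(c)] for all $k$ there is $n$ such that every $n$-connected Cayley graph
of $G$ has $k$ edge-disjoint spanning trees.
\end{enumerate}
\end{Hyp}

We fall short of a classification of all finitely generated groups. The
remaining cases are discussed at the end of the paper.

The idea of making a long path into a cut is due to Aharoni and Thomassen. They
subdivide each long path of one layer and attach a copy of a fixed graph to the
new vertices. We replace this process by one Nielsen transformation, which
turns a single path into a cut. Small cancellation, used in the standard way,
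then puts a translate of this path on every cycle. Lemma \ref{ping} is a
routine application of the work of Dahmani, Guirardel and Osin \cite{DGO}.

\section{Free subgroups and long words}\label{words}

In this section and the next, $H$ and $m$ are as in the main theorem, and
$G=H*\langle t\rangle$ with $t$ of infinite order.

We recall what we need about hyperbolically embedded subgroups. By
\cite[Theorem 1.2]{Os} and \cite[Theorem 2.24]{DGO}, for every $n$ the group
$H$ has a subgroup $P\cong F_n\times K$, with $K$ finite, which is
hyperbolically embedded with respect to some subset $Y\subset H$. This remains
true if finitely many elements are added to $Y$ \cite[Corollary 4.27]{DGO}.

Consider the Cayley graph of $H$ with respect to the infinite alphabet
$Y\sqcup P$. A \emph{$P$-component} of a closed walk is a maximal subwalk
labelled by letters of $P$. It is \emph{isolated} if no other $P$-component
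lies in the same left coset of $P$. There is a left-invariant metric $\hat d$
on $P$, possibly taking the value $\infty$, whose balls of finite radius are
finite. By \cite[Proposition 4.14]{DGO} there is a constant $D>0$ with the
following property. If a closed walk has $\ell$ edges, and some of its edges,
labelled $p_1,\dots,p_k$, are isolated $P$-components, then
\begin{equation}\label{isol}
\hat d(1,p_1)+\dots+\hat d(1,p_k)\le D\ell .
\end{equation}

\begin{Lem}\label{ping}
There are a free subgroup $J\le H$ of rank $m-1$, a finite generating set $X$
of $H$ and a finite set $\Omega\subset J$ such that
$$x_1j_1x_2\cdots j_{n-1}x_n\notin J$$
whenever $n\ge1$, $x_i\in X^{\pm1}$ and $j_i\in J-\Omega$.
\end{Lem}

\begin{proof}
Choose $P$ as above, with the rank of its free factor larger than $m$ and than
the number of generators of $H$. Then $P\ne H$, and $P$ contains a free group
$J$ of rank $m-1$. Take a finite generating set of $H$ and an element
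$h\notin P$. Adding $h$ and replacing each generator $x\in P$ by $hx$, we get a
finite generating set $X$ disjoint from $P$. We may assume that
$X^{\pm1}\subset Y$. Let $\Omega=\{j\in J:\hat d(1,j)\le 4D\}$.

Suppose that a product as in the statement lies in $P$, and take $n$ minimal.
Then $n\ge2$. Read the product as a walk starting at $1$, and close it, if
necessary, by one edge labelled in $P$. The edges labelled $j_1,\dots,j_{n-1}$
are isolated $P$-components. Indeed, if one of them lay in $P$, or two of them
lay in the same coset, then a shorter product of the same form would lie in
$P$. Now \eqref{isol} gives $4D(n-1)<2Dn$, which is impossible.
\end{proof}

Let $z_1,\dots,z_{m-1}$ be a basis of $J$. The subgroup $F=J*\langle t\rangle$
of $G$ is free of rank $m$. We define a new basis $y_1,\dots,y_m$ of $F$ by
$$y_1=t,\qquad y_iy_{i+1}=z_i\quad(1\le i<m).$$
For $f\in F$ we denote by $|f|$ the length of $f$ in this basis. A reduced word
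in the $z_i$ remains reduced when it is written out in the $y_i$, and we
identify the two words.

Fix an integer $N\ge1$ larger than $|j|$ for all $j\in\Omega$.

\begin{Lem}\label{nontriv}
If $n\ge1$, $x_i\in X^{\pm1}$, $f_i\in F$ and $|f_i|\ge N$ for all $i$, then
$f_1x_1\cdots f_nx_n\ne1$ in $G$.
\end{Lem}

\begin{proof}
If all $f_i$ lie in $J$ this follows from Lemma \ref{ping}. Otherwise write
each $f_i\notin J$ as $j_if_i'j_i'$, where $j_i,j_i'\in J$ and the normal form
of $f_i'$ in $J*\langle t\rangle$ begins and ends with a non-zero power of $t$.
Between two consecutive factors $f_i'$, $f_k'$ stands the element
$$j_i'\,(x_if_{i+1}\cdots f_{k-1}x_{k-1})\,j_k$$
of $H$. It is non-trivial by Lemma \ref{ping}. So the whole product has a
non-trivial normal form in $H*\langle t\rangle$.
\end{proof}

Two elements of $J$ will play a special role:
\begin{align*}
w&=y_1y_2\cdots y_m=z_1z_3\cdots z_{m-1},\\
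w^*&=(y_2y_3\cdots y_{m-1})^{-1}w=(z_2z_4\cdots z_{m-2})^{-1}w .
\end{align*}
Both are reduced as written. The main theorem needs only $w$. The longer word
$w^*$ is used in section \ref{gen}.

\begin{Lem}\label{family}
For every $r\ge1$ there are an integer $L$ and a set $\cU$ of $r$ reduced words
in the $z_i$ which, when written in the $y_i$, satisfy:
\begin{enumerate}
\item every subword of length $L$ of a word of $\cU$ contains $w^*$;
\item a word of length $L$ has at most one occurrence in total in the words of
$\cU\cup\cU^{-1}$;
\item every word of $\cU$ has length at least $4L+N$.
\end{enumerate}
Moreover, as a word in the $z_i$, every word of $\cU$ contains all positive
words of length at most $5$.
\end{Lem}

\begin{proof}
Let $\pi_0$ be the concatenation of all positive words of length $5$ in the
$z_i$, and let $\pi=z_2\pi_0z_1w^*z_2$. This word is reduced. For $q>|\pi|$
consider the blocks
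$$\beta_i=\pi z_1^{\,q+i}z_2,\qquad 1\le i\le 17r .$$
Put $\ell=|\beta_1|$. If $q$ is large then $\ell\ge N$ and
$\ell\le|\beta_i|\le2\ell$ for all $i$. Divide the blocks into $r$ groups of
$17$, and let the words of $\cU$ be the products of the blocks in each group.
Let $L=4\ell$. Then (3) and the last assertion hold. A subword of length $L$
contains a whole block, which gives (1).

The letter $y_1$ occurs only as the first letter of $z_1$. So an occurrence of
$y_3(y_1y_2)^{q+i}y_2$ in a word of $\cU\cup\cU^{-1}$ comes from a maximal run
of exactly $q+i$ letters $z_1$. There is only one such run. Hence each block
occurs only once, and (2) follows.
\end{proof}

We call a reduced word in the $y_i$ \emph{plain} if it contains neither $w^*$
nor its inverse. The empty word is plain.

\begin{Lem}\label{cancel}
Let $U_0,\dots,U_n\in\cU\cup\cU^{-1}$ and let $v_1,\dots,v_n$ be plain words.
Assume that $U_i\ne U_{i-1}^{-1}$ whenever $v_i$ is empty. Then
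$$|U_0v_1U_1\cdots v_nU_n|\ge(n+1)N .$$
\end{Lem}

\begin{proof}
Consider one junction $UvU'=U_{i-1}v_iU_i$. We show that its reduction removes
fewer than $2L$ letters from each of $U$, $U'$. By (3), at least $N$ letters of
every $U_i$ then survive in the whole product.

Let $\alpha$ be the longest suffix of $U$ that cancels against $v$, and let
$\beta$ be the longest prefix of $U'$ that cancels against the rest of $v$.
Since $v$ is plain, (1) gives $|\alpha|,|\beta|<L$. If a letter of $v$ survives
we are done.

Otherwise $v=\alpha^{-1}\beta^{-1}$. Let $\gamma$ be the longest word such that
$U$ ends with $\gamma\alpha$ and $U'^{-1}$ ends with $\gamma\beta^{-1}$. If
$|\gamma|\ge L$ then (2) gives $U=U'^{-1}$ and $\alpha=\beta^{-1}$. As $v$ is
reduced it must be empty, and this case is excluded. So $|\gamma|<L$.
\end{proof}

\section{Cuts contained in cycles}

\subsection{The graph}

Apply Lemma \ref{family} with $r=1+2m|X|$, and name the words of $\cU$
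$$u,\quad a_{x,l},\quad b_{x,l}\qquad(x\in X,\ 1\le l\le m).$$
Set $s_{x,l}=a_{x,l}\,x\,b_{x,l}$ and
$$S=\{y_1,\dots,y_m,u\}\cup\{s_{x,l}:x\in X,\ 1\le l\le m\}.$$
The subgroup generated by $S$ contains $F$, hence $X$, so it is $G$. Let
$\Gamma=\Gamma(G,S)$. All generators other than the $y_i$ lie in $H$.

Let $W$ be the path of $\Gamma$ which starts at $1$ and is labelled by $w$. Its
vertices are
$$y_1\cdots y_{2i}=z_1z_3\cdots z_{2i-1},\qquad
y_1\cdots y_{2i+1}=tz_2z_4\cdots z_{2i}.$$
So they lie alternately in $J$ and in $tJ$.

\begin{Lem}\label{cut}
The $m$ edges of $W$ form an end cut of $\Gamma$.
\end{Lem}

\begin{proof}
Let $T$ be the Bass--Serre tree of $H*\langle t\rangle$, seen as an HNN
extension of $H$. Its vertices are the cosets $gH$, and for each $g\in G$ it
has an edge $g\varepsilon$ joining $gH$ to $gtH$. The action of $G$ on the
edges of $T$ is free.

The map $g\mapsto gH$ collapses the edges of $\Gamma$ with labels in $H$, and
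sends each edge of $W$ onto $\varepsilon$. An edge labelled $y_i$ is the $i$-th
edge of $gW$ for a unique $g$, so it is sent onto $g\varepsilon$. Thus the
edges of $W$ are exactly the edges sent onto $\varepsilon$. They separate the
infinite sets $H$ and $tH$.
\end{proof}

\subsection{Connectivity}

Let $\Delta=\Gamma(J,\{z_1,\dots,z_{m-1},u\})$. It consists of the tree
$\Delta_0=\Gamma(J,\{z_1,\dots,z_{m-1}\})$ and of the edges labelled $u$.

\begin{Lem}\label{delta}
$\Delta$ is $m$-edge-connected and $(m-1)$-connected.
\end{Lem}

\begin{proof}
Let $Q$ be a path of $\Delta_0$ labelled by a positive word $\omega$ of length
$1$, $2$ or $3$. For each $c<m$ the word $z_c\omega z_c$ is a subword of $u$.
So there is a path $Q_c$ of $\Delta_0$, labelled $u$, which contains $Q$ and
continues it at both ends by an edge labelled $z_c$. Since $\Delta_0$ is a
tree, any two of the $Q_c$ meet exactly in $Q$. The endpoints of $Q_c$ are
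joined by an edge of $\Delta$. We obtain $m-1$ paths between the endpoints of
$Q$ which are internally disjoint from $Q$ and from each other. We call them
the detours of $Q$.

Taking $Q$ of length $1$, we see that neighbours in $\Delta_0$ are joined by
$m$ edge-disjoint paths. So $\Delta$ is $m$-edge-connected.

Now let $Z$ be a set of at most $m-2$ vertices. Every vertex $v$ has a
predecessor $vz_i^{-1}$ and a successor $vz_j$ outside $Z$. Any such
predecessor and successor are joined by a detour avoiding $Z$. So all
neighbours of $v$ in $\Delta_0$ which are not in $Z$ lie in one component
$C(v)$ of $\Delta-Z$, and $v\in C(v)$ if $v\notin Z$. Using the detours of a
path of length $3$ with middle edge $[v,vz_i]$, we get $C(v)=C(vz_i)$. Hence
$C(v)$ does not depend on $v$, and $\Delta-Z$ is connected.
\end{proof}

\begin{Lem}\label{conn}
$\Gamma$ is $m$-edge-connected and $m/2$-connected.
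\end{Lem}

\begin{proof}
Replace each edge $[j,jz_i]$ of $\Delta$ by the path $j,\ jy_i,\ jz_i$ of
$\Gamma$. The midpoints $jy_i$ have odd length, so they are not in $J$. They
are pairwise distinct, because the only elements of $J$ of length $2$ are the
$z_k^{\pm1}$, and so $y_iy_{i'}^{-1}\notin J$ for $i\ne i'$. Therefore for each
$g\in G$ the graph $\Gamma$ contains a subdivision of $\Delta$ whose branch
vertices are the elements of $gJ$.

Delete from $\Gamma$ fewer than $m$ edges, or fewer than $m/2$ vertices. By
Lemma \ref{delta} and Menger's theorem, the remaining vertices of $gJ$ lie in a
single component $C(g)$.

The cosets $gJ$ and $gtJ$ are joined by the $m$ edges of $gW$, and $m/2$ of
these are pairwise disjoint. So $C(g)=C(gt)$. For $x\in X$, the cosets $gJ$ and
$gxJ$ are joined by the $m$ pairwise disjoint edges
$[ga_{x,l}^{-1},\,gxb_{x,l}]$. So $C(g)=C(gx)$. As $X$ and $t$ generate $G$,
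there is only one component.
\end{proof}

\subsection{Cycles}

\begin{Lem}\label{cycle}
Every cycle of $\Gamma$ contains a path labelled $w^*$.
\end{Lem}

\begin{proof}
The label of a cycle is a non-empty cyclically reduced word $\rho$ in $S$ which
represents $1$. Suppose that the cycle contains no path labelled $w^*$. Then
all subwords of the cyclic word $\rho$ which involve only the $y_i$ are plain.

Assume first that no letter $s_{x,l}^{\pm1}$ occurs in $\rho$. Since the $y_i$
form a basis of $F$, the letter $u^{\pm1}$ occurs. After a cyclic permutation
$\rho$ begins with $U=u^{\pm1}$. By Lemma \ref{cancel} we have
$|\rho^kU|\ge kN$ for all $k$. This is absurd, since $\rho^kU=U$ in $F$.

Otherwise substitute $a_{x,l}xb_{x,l}$ for each $s_{x,l}$. A conjugate of
$\rho$ then takes the form $f_1x_1\cdots f_nx_n$, where $n\ge1$ and
$x_i\in X^{\pm1}$. Each $f_i$ is an alternating product of words of
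$\cU\cup\cU^{-1}$ and plain words, beginning and ending with the former. Each
word of $\cU$ was used only once in the definition of $S$. So two mutually
inverse words of $\cU\cup\cU^{-1}$ can be adjacent in $f_i$ only if they come
from adjacent mutually inverse letters of the cyclic word $\rho$, and there are
no such letters. Lemma \ref{cancel} gives $|f_i|\ge N$ for all $i$. This
contradicts Lemma \ref{nontriv}.
\end{proof}

In particular $\Gamma$ has no loops or multiple edges.

\begin{Thm}\label{main}
Let $H$ be a finitely generated acylindrically hyperbolic group and let
$m\ge 4$ be even. Then $H*\mathbb Z$ has an $m$-edge-connected and
$m/2$-connected Cayley graph $\Gamma$ such that every cycle of $\Gamma$
contains a minimal cut, and $\tau(\Gamma)=1$.
\end{Thm}

\begin{proof}
Let $\Gamma$ be as above. By Lemmas \ref{cut} and \ref{conn}, it has the stated
connectivity and the translates of $W$ are minimal cuts. Since $w$ is a subword
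of $w^*$, every cycle contains a translate of $W$ by Lemma \ref{cycle}.

Suppose that $T_1,T_2$ are edge-disjoint spanning trees. Let $e$ be an edge
labelled $u$. We may assume that $e\notin T_1$. The cycle in $T_1+e$ contains
some $gW$. The edges of $gW$ are labelled by the $y_i$, so they all lie in
$T_1$. Then $T_2$ misses the cut $gW$, and it is not connected.
\end{proof}

\begin{Ex}
If the rank is allowed to grow with $m$, the example is very simple. Take $H=J$
and omit $X$. Then $\Gamma$ is the Cayley graph of the free group $F$ with
respect to the basis $y_1,\dots,y_m$ and the single extra word $u$. The proofs
above apply with $N=1$, and Lemmas \ref{ping} and \ref{nontriv} are not needed.
\end{Ex}

\begin{Cor}
An infinite finitely generated group has infinitely many ends if and only if it
is quasi-isometric to a $6$-edge-connected Cayley graph which does not have two
edge-disjoint spanning trees.
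\end{Cor}

\begin{proof}
The number of ends is a quasi-isometry invariant, so one direction is Lehner's
theorem. Conversely, let $H$ have infinitely many ends. By Stallings' theorem
it splits over a finite subgroup. The action on the Bass--Serre tree is
acylindrical and non-elementary, so Theorem \ref{main} applies to
$H*\mathbb Z$.

Papasoglu and Whyte \cite{PW} proved that the fundamental groups of two finite
graphs of groups with finite edge groups are quasi-isometric if both have
infinitely many ends and the same quasi-isometry types occur among their vertex
groups. Adding a loop with trivial edge group to the splitting of $H$, we see
that $H*\mathbb Z$ is quasi-isometric to $H$.
\end{proof}

\section{Generalizations}\label{gen}

We now replace the factor $\mathbb Z$ by a one-ended group. A spanning tree
will then be forced to contain all but a bounded number of the edges of some
cut.

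\begin{Thm}\label{free}
Let $H$ be a finitely generated acylindrically hyperbolic group. Let $B$ be a
one-ended group with $d$ generators which has an element of infinite order.
Then for every even $m\ge4$ the group $H*B$ has an $m$-edge-connected and
$m/2$-connected Cayley graph $\Gamma'$ with $\tau(\Gamma')\le 2d+4$.
\end{Thm}

\begin{proof}
Let $t\in B$ have infinite order. The subgroup $G=H*\langle t\rangle$ of $H*B$
has the Cayley graph $\Gamma=\Gamma(G,S)$ of the previous section. Add to $S$
at most $d$ non-trivial generators of $B$, and let $\Gamma'\supset\Gamma$ be
the resulting Cayley graph of $H*B$. We call the edges labelled by the added
generators \emph{new}.

Delete from $\Gamma'$ fewer than $m$ edges, or fewer than $m/2$ vertices. By
Lemma \ref{conn}, what remains of each coset $gG$ lies in one component. Since
$B$ is one-ended, all but finitely many vertices of each coset $gB$ lie in one
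component. These two components coincide, because $gG\cap gB$ contains the
infinite set $g\langle t\rangle$. As $G$ and $B$ generate $H*B$, the remaining
graph is connected.

Next we find a cut. The Bass--Serre tree of $H*B$ has an edge $g\eta$ from $gH$
to $gB$ for each $g$. Map the vertices of $\Gamma'$ to it by $g\mapsto gH$. The
endpoints of an edge of $gW$ are sent to $gH$ and $gtH$, and the geodesic
between these consists of $g\eta$ and $gt\eta$. Similarly, a new edge $[g,gb]$
gives the geodesic consisting of $g\eta$ and $gb\eta$. All other edges are
collapsed. So the edges whose geodesic contains $\eta$ form a cut $E$ of
$\Gamma'$, which consists of $W$, $t^{-1}W$ and at most $2d$ new edges at the
vertex $1$.

Let $W^*$ be the path labelled $w^*$ which ends with $W$. It consists of $W$
and of $t^{-1}W$ without its first and last edges. So all but at most $2d+3$
edges of $E$ are edges of $W^*$ not labelled $y_1$.

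Now take $k\ge2$ edge-disjoint spanning trees of $\Gamma'$. One of them, $T_1$,
avoids the edge $e=[1,u]$. Let $R$ be the path of $T_1$ from $1$ to $u$, and
divide $R$ at its vertices in $G$. Each piece is an edge of $\Gamma$, a single
new edge, or a path whose interior lies outside $G$.

In the last two cases the endpoints of the piece lie in the same coset of
$\langle t\rangle$. To see this, write $H*B=G*_{\langle t\rangle}B$, and assign
to each vertex $g$ of $\Gamma'$ the edge $g\langle t\rangle$ of the Bass--Serre
tree of this amalgam. The edges assigned to consecutive vertices of the piece
are equal, or share a vertex other than $G$. The first and last of them are
incident to $G$, so they are equal.

Replace each such piece by a path of edges labelled $t=y_1$. We obtain a walk
from $1$ to $u$ in $\Gamma-e$. It contains a path from $1$ to $u$, which forms
a cycle with $e$. By Lemma \ref{cycle} this cycle contains some $gW^*$. The
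edges of $gW^*$ not labelled $y_1$ belong to $R$. Hence at most $2d+3$ edges of
the cut $gE$ lie outside $T_1$. Each of the other trees contains one of them,
so $k-1\le2d+3$.
\end{proof}

\begin{Cor}\label{tf}
Let $G=G_1*\dots*G_n$ be the Grushko decomposition of a finitely generated
torsion-free group. Assume that $n\ge3$, or that $n=2$ and $G_1$ is
acylindrically hyperbolic. Then $G$ has Cayley graphs of arbitrarily large
connectivity on which $\tau$ is bounded.
\end{Cor}

\begin{proof}
The group $H=G_1*\dots*G_{n-1}$ is acylindrically hyperbolic. By Stallings'
theorem $G_n$ is infinite cyclic or one-ended. Apply Theorem \ref{main} or
Theorem \ref{free}.
\end{proof}

\begin{Cor}\label{hyp}
Let $G$ be a non-trivial torsion-free hyperbolic group which is not free of
rank $2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ has at most two ends;
\item[(b)] for all $k$, every $(2k+2)$-edge-connected Cayley graph of $G$ has
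$k$ edge-disjoint spanning trees;
\item[(c)] for all $k$ there is $n$ such that every $n$-connected Cayley graph
of $G$ has $k$ edge-disjoint spanning trees.
\end{enumerate}
\end{Cor}

\begin{proof}
Lehner's theorem shows that (a) implies (b), and clearly (b) implies (c). If
$G$ has infinitely many ends then it has at least two Grushko factors. These
are hyperbolic, so each is infinite cyclic or acylindrically hyperbolic. Since
$G\not\cong\mathbb Z*\mathbb Z$, Corollary \ref{tf} applies and (c) fails.
\end{proof}

Among torsion-free groups, this leaves the free products of two freely
indecomposable groups neither of which is acylindrically hyperbolic, for
instance $F_2$ and $\mathbb Z^2*\mathbb Z^2$. Our construction does not apply
to these, nor to splittings over non-trivial finite subgroups. We do not know
whether condition (c) holds for $F_2$, or indeed for any group with infinitely
many ends.

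\end{document}
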